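\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\om}{\omega}
\newcommand{\omh}{\widehat\omega}
\newcommand{\phih}{\widehat\phi}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\ddc}{dd^c}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\Xo}{X^\circ}
\newcommand{\Yo}{Y^\circ}
\newcommand{\KE}{\theta_{\rm KE}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
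\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title[Flat families of log Calabi-Yau pairs]{Flat families of log Calabi-Yau pairs:\\ a Bochner identity on the total space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p:(X,B)\to Y$ be a K\"ahler fibration whose general fiber is a klt log Calabi-Yau pair. Cao, Guenancia and P\u aun proved that if $p_*(m(K_{X/Y}+B))$ is Hermitian flat, then the smooth part of the family is locally trivial and its relative Ricci-flat metric is positive. We give a short proof. Local triviality comes from completing a square in the Bochner formula for compactly supported functions on $X\ssm \Supp B$, an argument in which singular fibers need no separate treatment. Positivity then follows from an explicit formula. We also show by examples that the conclusions about the singular fibers require $K_{X/Y}+B$ to be relatively trivial and flat over the whole base, and we prove them under this hypothesis.
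\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This article is about the main theorem of \cite{CGP19}, whose framework is the following.

Let $p:X\to Y$ be a fibration, that is, a proper surjective holomorphic map with connected fibers between connected complex manifolds. Let $\om$ be a K\"ahler form and $B$ an effective $\mathbb Q$-divisor on $X$. We fix a dense Zariski open set $\Yo\subset Y$ over which $p$ is smooth and the pairs $(X_y,B_y)$ are klt, and we put $\Xo:=p^{-1}(\Yo)$. When these pairs are log Calabi-Yau, their variation is measured by the curvature of
\[\cF:=p_*\big(m(K_{X/Y}+B)\big),\]
where $m$ is sufficiently divisible. The theorem describes the families for which this curvature vanishes. Our aim is to prove it by a short linear argument.

\subsection*{Main results}

A local section $\Omega$ of $\cF$ restricts to an $m$-canonical form $\Omega_y$ on $X_y$ with poles bounded by $mB_y$. The Narasimhan-Simha metric $h$ is given over $\Yo$ by
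\[\|\Omega\|_y^{2/m}=\int_{X_y}|\Omega_y|^{2/m}.\]
We consider three conditions.
\begin{enumerate}
\item[$(i)$] $c_1(K_{X_y}+B_y)=0$ for all $y\in \Yo$.
\item[$(ii)$] $(\cF,h)$ is a flat Hermitian line bundle on $\Yo$.
\item[$(iii)$] $\cF$ is a line bundle on $Y$, the map $p^*\cF\to \cO_X(m(K_{X/Y}+B))$ is an isomorphism, and $h$ extends to a smooth flat metric on $Y$.
\end{enumerate}
Assume $(i)$ and $(ii)$, and let $n$ be the dimension of the general fiber. For $y\in\Yo$, the probability measure $\mu_y$ proportional to $|\Omega_y|^{2/m}$ depends only on the pair $(X_y,B_y)$, and its density is in $L^q$ for some $q>1$. By \cite{Kol98,Kol03} there is a unique continuous $\om_y$-psh function $\vp_y$ with
\begin{equation}\tag{MA}\label{MA}
(\om_y+\ddc\vp_y)^n=\{\om_y\}^n\,\mu_y,\qquad \int_{X_y}\vp_y\,d\mu_y=0.
\end{equation}
The current $\theta_y:=\om_y+\ddc\vp_y$ solves $\Ric\theta_y=[B_y]$. The $\vp_y$ define a function $\vp$ on $\Xo$, normalized as in \cite[\S1.1]{CGP19}, and the relative Ricci-flat metric is $\KE^\circ:=\om+\ddc\vp$.

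\begin{bigthm}\label{thmA}
Assume $(i)$ and $(ii)$.
\begin{enumerate}
\item[(a)] The fibration $(X,B)\to Y$ is locally trivial over $\Yo$, the function $\vp$ is continuous on $\Xo$, and $\KE^\circ$ is a positive current.
\item[(b)] The fibration $(X,B)\to Y$ is locally trivial over all of $Y$ if and only if $(iii)$ holds. In this case $\vp$ extends continuously to $X$, so $\KE^\circ$ extends canonically to a closed positive current in $\{\om\}$.
\item[(c)] Whether or not $(iii)$ holds, $\KE^\circ$ has locally finite mass near $X\ssm\Xo$, and its extension by zero is a closed positive current $\KE$. One has $\vp\in L^1_{\rm loc}(X)$ and
\[\KE=\om+\ddc\vp+[E]\]
for an effective $\mathbb R$-divisor $E$ supported in $X\ssm \Xo$.
\end{enumerate}
\end{bigthm}

Part (a) contains all that \cite[Thm.~A]{CGP19} asserts over $\Yo$. Part (b) gives the remaining conclusions of that theorem under $(iii)$, which is the hypothesis in the abstract of \cite{CGP19}. We assume neither normal crossings for $B$ nor smoothness of $p$ in codimension one.

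The displayed statement of \cite[Thm.~A]{CGP19} (we refer throughout to the arXiv version) omits $(iii)$. It deduces from $(i)$ and $(ii)$ alone that $\KE\in\{\om\}$, and that the family is locally trivial over $Y$ if $p$ is smooth in codimension one and no component of $B$ lies in $X\ssm\Xo$. We do not prove these two assertions in that form, because in that form they are false.

\begin{bigthm}\label{thmB}
There exist fibrations satisfying $(i)$ and $(ii)$, not locally trivial over $Y$, of each of the following types.
\begin{enumerate}
\item[(1)] $X$ is a projective surface, $B=0$, $p$ has finitely many critical points and $(\cF,h)$ is flat on all of $Y$. Moreover, for a suitable $\om$, no closed positive current in $\{\om\}$ restricts to $\theta_y$ for almost every $y$.
\item[(2)] $p$ is smooth, $B$ has smooth support and no vertical component, and $m(K_{X/Y}+B)$ is trivial.
\end{enumerate}
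\end{bigthm}

So neither relative triviality nor flatness across $Y\ssm \Yo$ can be dropped from $(iii)$, and no other normalization of $\vp$ removes the divisor $E$ in general.

\subsection*{Previously known results}

In \cite{CGP19}, positivity is obtained by approximating $\theta_y$ with twisted conic K\"ahler-Einstein metrics, whose variation is psh by \cite{Gue20}. Local triviality takes a second approximation, the conic estimates of \cite{GP16}, transverse estimates from \cite{Gue20} and uniform bounds for Green functions. One more argument extends the resulting vector fields across the singular fibers.

For projective families there is a Hodge-theoretic route to isotriviality, through a cyclic cover, a resolution of singularities and an infinitesimal Torelli theorem \cite{Kaw85,Amb05}. On the analytic side, the idea that a flat direct image forces equality in H\"ormander's estimate, and hence produces holomorphic vector fields, is due to Berndtsson \cite{Ber09,Ber11}. Singular weights on a product family are treated in \cite{Ber15}, and in much greater generality by Li, Sun, Wang and Zhou \cite{LSWZ26}. For smooth families over a disk and weights with analytic singularities, \cite{CGP21} describes the flat sections away from a discrete set of fibers, using $L^2$ Hodge theory for Poincar\'e metrics. These analytic arguments differentiate a fiber integral twice, solve an equation on each fiber, and then study how the solution depends on the fiber.

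We apply Berndtsson's idea to the total space instead, which removes these three steps. The individual tools are known. The weighted Bochner formula is the one behind Matsushima's theorem, cf.\ \cite{Fut88}. Our test function is the complex analogue of the extremal functions in the variance inequality of Brascamp and Lieb \cite{BL76}. Complete metrics with bounded potentials were used to pass from $L^2$ forms to \v Cech cochains by Fujino \cite{Fuj12} and Matsumura \cite{Mat16}. The method of correcting approximate solutions by the separatedness of cohomology is taken from Cao, Demailly and Matsumura \cite{CDM17}.

\subsection*{Main steps of the proof}

Take coordinates $t_1,\dots,t_k$ on the base.

\smallskip
\noindent$\bullet$ Flatness provides a volume form $\mu$ on $X$, with poles along $B$ and Ricci-flat elsewhere, whose direct image is the Lebesgue measure. We multiply it by $e^{-\psi}$, for an explicit weight $\psi(t)$. If $f$ has compact support in $X\ssm\Supp B$ and $V$ is its gradient, then
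\[\|\Box f-\psi_1\|^2=\|\dbar V\|^2+\sum_j\int\psi_{j\bar j}\,|V(t_j)-\delta_{1j}|^2e^{-\psi}d\mu ,\]
where $\Box$ is the weighted Laplacian and $\psi_1=\partial\psi/\partial t_1$. Since $\psi_1$ is orthogonal to holomorphic functions, the left-hand side can be made arbitrarily small. Then $V$ is almost holomorphic and almost lifts $\partial/\partial t_1$.

\smallskip
\noindent$\bullet$ We correct $V$ to a holomorphic gradient field tangent to $B$. The flows of these fields trivialize $(X,B)$, and they change $\om$ only by a $\ddc$-exact form.

\smallskip
\noindent$\bullet$ In this trivialization, uniqueness in \eqref{MA} shows that $\KE^\circ$ is the sum of a fixed Ricci-flat metric on the fiber and a K\"ahler form on the base.

\subsection*{Organization of the paper}
\begin{itemize}
\item \S\ref{sec1}: We prove the product theorem, Theorem~\ref{product}.
\item \S\ref{sec2}: We deduce Theorem~\ref{thmA}.
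\item \S\ref{sec3}: We construct the examples of Theorem~\ref{thmB}.
\end{itemize}

\section{Holomorphic lifts of vector fields}\label{sec1}

\subsection{Setting}\label{setting}

In this section $p=(t_1,\dots,t_k)$ is a fibration from a K\"ahler manifold $(X,\om)$ of dimension $N$ onto a neighborhood of $0\in\CC^k$. It is not assumed to be smooth. We are given an effective $\mathbb Q$-divisor $B$ and a meromorphic section $\sigma$ of $mK_X$ with divisor $-mB$. The measure $\mu:=|\sigma|^{2/m}$ is assumed to satisfy
\begin{equation}\label{flat}
p_*\mu=\lambda ,
\end{equation}
where $\lambda$ denotes the Lebesgue measure, in any dimension. We set $D:=\Supp B$ and $M:=X\ssm D$. In local coordinates $\sigma=s^{-1}(dz)^{\otimes m}$, where $s$ is a holomorphic equation of $mB$. In particular $\mu$ dominates a smooth volume form of $X$.

Our convention is $\ddc=\frac{i}{2\pi}\partial\dbar$. For a K\"ahler form with local potential $\phi$, norms are computed with the matrix $(\phi_{a\bar b})$, and the \emph{gradient} of a complex-valued function $f$ is the $(1,0)$ vector field $V$ defined by $\sum_a\phi_{a\bar b}V^a=\partial_{\bar b}f$.

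We use three classical facts.
\begin{enumerate}
\item[(F1)] Let $G\subset\CC^N$ be pseudoconvex, $\phi$ smooth and strictly psh on $G$, and $\beta$ a $\dbar$-closed $(0,1)$-form. Then $\beta=\dbar w$ with $\int_G|w|^2e^{-\phi}d\lambda\le\int_G|\beta|^2_{\ddc\phi}\,e^{-\phi}d\lambda$, provided the last integral is finite. This is H\"ormander's estimate, cf.\ \cite[Thm.~4.1]{Dem82}.
\item[(F2)] If $G$ is a ball, every finitely generated ideal of $\cO(G)$ is closed. This is due to Cartan, cf.\ \cite[Ch.~V]{GR79}.
\item[(F3)] If $X$ is proper over a polydisk, $\mathcal S$ is a coherent sheaf on $X$ and $\mathcal U$ is a countable Stein cover, then the \v Cech differential $C^0(\mathcal U,\mathcal S)\to C^1(\mathcal U,\mathcal S)$ has closed image. In other words $H^1(X,\mathcal S)$ is Hausdorff. This follows from Grauert's coherence theorem, cf.\ \cite[Lem.~II.1]{Pri71} or \cite[Lem.~1.4]{CDM17}.
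\end{enumerate}
The last two are combined with the open mapping theorem in the following form. If a continuous linear map $P$ between Fr\'echet spaces has closed image and $Px_r\to0$, then there are $x_r'\in\ker P$ with $x_r-x'_r\to0$.

\subsection{Main result}

\begin{theo}\label{product}
In the setting of \S\ref{setting}, $p$ is smooth over a polydisk $U$ centered at $0$, and there is an isomorphism $\Phi:(X_0,B_0)\times U\to(p^{-1}(U),B)$ over $U$ such that
\[\Phi^*\om=\mathrm{pr}_1^*\om_0+\ddc\Psi\]
for a smooth real function $\Psi$ on $X_0\times U$.
\end{theo}

\subsection{Proof of Theorem~\ref{product}}

After rescaling $t$ and $\sigma$, the base contains the closed unit polydisk. We replace $X$ by its relatively compact open subset $p^{-1}(\DD^k)$. Since the fibers are compact and connected, every holomorphic function on $X$ is a holomorphic function of $t$.

\subsubsection{The weight and the metric}

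Set
\[\psi:=-2\sum_j\log(1-|t_j|^2),\qquad \nu:=e^{-\psi}\mu,\qquad g:=\psi_1=\frac{2\bar t_1}{1-|t_1|^2}.\]
The complex Hessian of $\psi$ in $t$ is diagonal, with entries $\psi_{j\bar j}=2(1-|t_j|^2)^{-2}$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product of $L^2(M,\nu)$. The hypothesis \eqref{flat} enters only through the next lemma.

\begin{lemm}\label{lemg}
We have $\|g\|^2=\int_M\psi_{1\bar1}\,d\nu<\infty$, and $g$ is orthogonal to every holomorphic function in $L^2(M,\nu)$.
\end{lemm}

\begin{proof}
By \eqref{flat}, the first claim reduces to $\int_\DD4|t_1|^2d\lambda=\int_\DD2\,d\lambda$. A holomorphic function $v\in L^2(M,\nu)$ is locally square integrable on $X$, so it extends across $D$ and is a function of $t$. By \eqref{flat} again, $\langle v,g\rangle$ is the integral over $\DD^k$ of $t_1v(t)$ times a function of $|t_1|,\dots,|t_k|$. This vanishes, because $t_1v$ has mean zero on the circles $|t_1|=\text{const}$.
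\end{proof}

Next we make $M$ complete. Let $\ell:=\log(\mu/\om^N)+C$, with $C$ chosen so that $\ell\ge3$. Locally on $X$, the function $\ell+\frac1m\log|s|^2$ is smooth. On $M$ we have $\ddc\ell=\Ric\om$, which is bounded with respect to $\om$. For $x\ge3$, the function $u(x):=1/\log x$ satisfies $0<u<1$, $|u'|\le1$ and $u''\ge(x\log x)^{-2}$. Hence, for a small $\ep>0$ which we now fix, the function $\eta:=\psi+\ep\,u(\ell)$ satisfies
\begin{equation}\label{metric}
\omh:=\om+\ddc\eta\ \ge\ \frac12\om+\ddc\psi+\ep\,\frac{d\ell\wedge d^c\ell}{(\ell\log\ell)^2}\qquad\text{on }M.
\end{equation}
All pointwise norms below refer to the K\"ahler form $\omh$. From \eqref{metric} we get
\begin{equation}\label{bounds}
|\partial\psi|\le C,\qquad|\partial\ell|\le C\,\ell\log\ell .
\end{equation}
Thus $\rho:=\psi+\log\log\ell$ is an exhaustion function of $M$ with bounded differential. Note also that $\eta$ is bounded near each point of $D$.

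\subsubsection{Approximate lifts}

On $M$ we have locally $\nu=e^{-w}\lambda$, with $\ddc w=\ddc\psi$. The divergence of a $(1,0)$ vector field with respect to $\nu$ is $\Div V=\sum_a(\partial_aV^a-w_aV^a)$. If $V$ is the $\omh$-gradient of $f$, we put $\Box f:=-\Div V$. This operator is elliptic, and
\begin{equation}\label{ipp}
\langle\Box f,v\rangle=\int_MV(\bar v)\,d\nu=\langle\dbar f,\dbar v\rangle
\end{equation}
for smooth functions $f,v$ on $M$, one of which has compact support.

\begin{lemm}\label{square}
Let $f\in\mathcal C_c^\infty(M)$ and let $V$ be its $\omh$-gradient. Then
\begin{equation}\label{key}
\|\Box f-g\|^2=\|\dbar V\|^2+\sum_j\int_M\psi_{j\bar j}\,|V(t_j)-\delta_{1j}|^2\,d\nu .
\end{equation}
\end{lemm}

\begin{proof}
Let $Z$ be the vector field obtained by evaluating $\dbar V$ on $\overline V$, so that $Z^a=\sum_b\overline{V^b}\,\partial_{\bar b}V^a$. The Leibniz rule gives
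\[\Div Z-\overline V(\Div V)=\sum_{a,b}\partial_{\bar b}V^a\,\overline{\partial_{\bar a}V^b}+\sum_{a,b}w_{a\bar b}V^a\overline{V^b}.\]
At the center of normal coordinates for $\omh$, the matrix $\partial_{\bar b}V^a=f_{\bar a\bar b}$ is symmetric, so the first sum is $|\dbar V|^2$. The second is $\sum_j\psi_{j\bar j}|V(t_j)|^2$. Integrating against $\nu$ yields the Bochner formula
\[\|\Box f\|^2=\|\dbar V\|^2+\sum_j\int_M\psi_{j\bar j}\,|V(t_j)|^2\,d\nu .\]
Moreover $\langle\Box f,g\rangle=\int_M\psi_{1\bar1}V(t_1)\,d\nu$ by \eqref{ipp}, and $\|g\|^2=\int_M\psi_{1\bar1}\,d\nu$ by Lemma~\ref{lemg}. Expanding $\|\Box f-g\|^2$ gives \eqref{key}.
\end{proof}

\begin{lemm}\label{dense}
There are $f_r\in\mathcal C_c^\infty(M)$ such that $\|\Box f_r-g\|\to0$.
\end{lemm}

\begin{proof}
Let $v\in L^2(M,\nu)$ be orthogonal to $\Box\,\mathcal C^\infty_c(M)$. We must show that $v\perp g$, and we use Gaffney's cut-off argument. By ellipticity, $v$ is smooth and $\Box v=0$. For real $\chi\in\mathcal C^\infty_c(M)$, \eqref{ipp} gives $\langle\dbar v,\dbar(\chi^2v)\rangle=0$, whence
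\[\|\chi\,\dbar v\|\le2\|v\,\dbar\chi\|.\]
Take $\chi=\chi_0(\rho/R)$, with $\chi_0\in\mathcal C^\infty_c(\mathbb R)$ equal to $1$ near $0$. The right-hand side is $O(1/R)$, so $v$ is holomorphic and Lemma~\ref{lemg} applies.
\end{proof}

By Lemmas~\ref{square} and~\ref{dense}, the $\omh$-gradients $V_r$ of the $f_r$ satisfy
\begin{equation}\label{approx}
\|\dbar V_r\|\to0,\qquad V_r(t_j)\to\delta_{1j}\quad\text{in }L^2_{\rm loc}(X).
\end{equation}

\subsubsection{Holomorphic lifts}

Let $T_X(-\log D)$ be the coherent sheaf of holomorphic vector fields $W$ with $W(s)\in s\,\cO_X$. Let $\cK$ be the $\cO_X$-module of pairs $(F,W)$, where $F$ is a smooth function whose $\om$-gradient $W$ is a section of $T_X(-\log D)$. If $\om=\ddc\phi$ on some open set, a holomorphic field $W$ is the $\om$-gradient of $W(\phi)$ there. Hence the map
\[\cO_X\oplus T_X(-\log D)\to\cK,\qquad(e,W)\mapsto(W(\phi)-e,\,W)\]
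is an isomorphism on that set. So $\cK$ is coherent, and the topology on its sections is that of $L^2_{\rm loc}$ convergence of $F$ and $W$.

\begin{prop}\label{lifts}
Over some polydisk $U$ centered at $0$, there are sections $(F_i,W_i)$ of $\cK$, $1\le i\le k$, such that $W_i(t_j)=\delta_{ij}$.
\end{prop}

\begin{proof}
We approximate the smooth, compactly supported pairs $\kappa_r:=(f_r-V_r(\eta),\,V_r)$ by sections of $\cK$.

\smallskip
\noindent\emph{Step 1. Local approximation.}
Let $G$ be a ball, relatively compact in a chart of $X$ on which $\phi$ and $s$ are defined. On the pseudoconvex set $G\ssm D$, the function $\phih:=\phi+\eta$ is a bounded potential of $\omh$. Consider the $\CC^{N+2}$-valued function
\[\xi_r:=\big(V_r(\phih)-f_r,\ V_r(z_1),\dots,V_r(z_N),\ V_r(s)/s\big).\]
Since $V_r$ is the $\omh$-gradient of $f_r$, the components of $\dbar\xi_r$ are the contractions of $\dbar V_r$ with the $(1,0)$-forms $\partial\phih$, $dz_a$ and $ds/s$. Each of these is the sum of a form which is smooth on $\overline G$ and a bounded multiple of $\partial\ell$. By \eqref{metric} and \eqref{bounds}, its norm is at most $C\ell\log\ell$. On $G$ we have $(\ell\log\ell)^2\lambda\le Ce^\ell\om^N\le C'\nu$, so
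\[\int_{G\ssm D}|\dbar\xi_r|^2\,d\lambda\le C\|\dbar V_r\|^2\to0 .\]
Apply (F1) on $G\ssm D$ with the bounded weight $\phih$. We get holomorphic maps $\xi'_r$ with $\xi_r-\xi'_r\to0$ in $L^2(G,\lambda)$. Being square integrable, they extend across $D$. Write $\xi_r'=(e_r,W_r,q_r)$, where $W_r$ is viewed as a vector field.

The map $P:\cO(G)^{N+1}\to\cO(G)$, $P(W,q):=W(s)-qs$, has closed image by (F2). The expression $W(s)-qs$ vanishes for $(W,q)=(V_r,V_r(s)/s)$, so $P(W_r,q_r)\to0$. After changing $(W_r,q_r)$ by a sequence tending to zero, we may therefore assume that $W_r(s)=q_rs$. Then
\[\kappa_r^G:=(W_r(\phi)-e_r,\,W_r)\in\cK(G),\qquad \kappa_r^G-\kappa_r\to0\quad\text{in }L^2_{\rm loc}(G).\]

\smallskip
\noindent\emph{Step 2. Gluing.}
Cover $X$ by countably many such balls. On $G\cap G'$ we have $\kappa_r^G-\kappa_r^{G'}\to0$. By (F3), after changing the cochains $(\kappa_r^G)_G$ by a sequence tending to zero, they become global sections of $\cK$. Their vector parts $W'_r$ satisfy $W_r'-V_r\to0$ in $L^2_{\rm loc}(X)$. By \eqref{approx}, the holomorphic functions $W'_r(t_j)$ converge to $\delta_{1j}$ in $L^2_{\rm loc}$, hence locally uniformly.

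The same argument applies with any index $i$ in place of $1$. Taking $r$ large, we obtain $k$ global sections $(F_i,W_i)$ of $\cK$ for which the matrix $(W_i(t_j))$ is invertible at $t=0$. Its entries are holomorphic functions of $t$. Multiplying by the inverse matrix over a small polydisk $U$ proves the proposition.
\end{proof}

\subsubsection{End of the proof}

By Proposition~\ref{lifts}, $p$ is a submersion over $U$. Fix $t\in U$ and $x\in X_0$. The integral curve of $\sum_jt_jW_j$ starting from $x$ lies over the segment $\tau\mapsto\tau t$. Since $p$ is proper, it exists for $0\le\tau\le1$. Let $\Phi(x,t)$ be its endpoint. The map $\Phi:X_0\times U\to p^{-1}(U)$ is holomorphic, and flowing backwards gives a holomorphic inverse. As $W_j(s)\in s\,\cO_X$, the flows preserve the ideal of $mB$. Hence $\Phi^*B=B_0\times U$.

Identify $p^{-1}(U)$ with $X_0\times U$ through $\Phi$, and let $\pi_\tau(x,t):=(x,\tau t)$. By construction, $\tau\mapsto(x,\tau t)$ is the integral curve considered above. So the Euler field $R:=\sum_jt_j\,\partial/\partial t_j$ of the product equals $\sum_jt_jW_j$, which is the $\om$-gradient of $F:=\sum_jt_jF_j$. Cartan's formula gives $\mathcal L_{R+\overline R}\,\om=\ddc(F+\overline F)$, that is,
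\[\tau\frac{d}{d\tau}\pi_\tau^*\om=\ddc\big(2\operatorname{Re}F\circ\pi_\tau\big).\]
Dividing by $\tau$ and integrating, we find $\om-\mathrm{pr}_1^*\om_0=\ddc\Psi$ with
\[\Psi(x,t)=2\operatorname{Re}\int_0^1\sum_jt_jF_j(x,\tau t)\,d\tau .\]
This proves Theorem~\ref{product}.\qed

\section{The relative Ricci-flat metric}\label{sec2}

We return to the notation of the Introduction and assume $(i)$ and $(ii)$.

\subsection{Proof of Theorem~\ref{thmA}, parts (a) and (b)}

Near a point of $\Yo$, the flat bundle $\cF$ has a holomorphic section $\Omega$ of norm one. By $(i)$, a non-zero section of $m(K_{X_y}+B_y)$ has no zeros, so $\Omega$ trivializes $m(K_{X/Y}+B)$. Under $(iii)$, a trivializing section of norm one exists near every point of $Y$. In both cases, choose coordinates $t$ centered at the point and set
\[\sigma:=\Omega\otimes(dt_1\wedge\dots\wedge dt_k)^{\otimes m}.\]
This form has divisor $-mB$. The set $X\ssm\Xo$ has measure zero, so Fubini's theorem gives \eqref{flat} up to a constant factor. Theorem~\ref{product} now shows that $(X,B)$ is locally trivial over $\Yo$, and over $Y$ if $(iii)$ holds.

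Conversely, suppose that $(X,B)$ is a product over a connected open set $U\subset Y$. Then $U$ meets $\Yo$, and for $y\in U\cap\Yo$ the pull-back of a generator of $m(K_{X_y}+B_y)$ trivializes $m(K_{X/Y}+B)$ over $U$ and has constant norm. So local triviality over $Y$ implies $(iii)$.

Now work in a product chart given by Theorem~\ref{product}. All its fibers are identified with the klt pair $(X_0,B_0)$, hence $\mu_t=\mu_0$. Put
\[H(t):=\int_{X_0}\Psi(x,t)\,d\mu_0(x).\]
For each $t$, the function $\vp_0-\Psi(\cdot,t)+H(t)$ satisfies both conditions in \eqref{MA} on $X_t$. By uniqueness,
\begin{equation}\label{formula}
\vp(x,t)=\vp_0(x)-\Psi(x,t)+H(t),\qquad \om+\ddc\vp=\mathrm{pr}_1^*\theta_0+p^*\ddc H .
\end{equation}
The form $\ddc\Psi(x,\cdot)$ is the restriction of $\om$ to $\{x\}\times U$. Its average $\ddc H$ is therefore a K\"ahler form on $U$. So $\vp$ is continuous and $\om+\ddc\vp\ge0$ on the chart. These charts cover $\Xo$, and they cover $X$ under $(iii)$. This proves (a) and (b).\qed

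\begin{rema}
Condition $(iii)$ is automatic if $X\ssm\Xo$ has codimension at least two. Indeed, the same is then true of $Y\ssm \Yo$, so $U\cap\Yo$ is simply connected for every coordinate ball $U\subset Y$. Hence there is a section $\Omega$ of norm one over $U\cap\Yo$, and both $\Omega$ and $\Omega^{-1}$ extend to $p^{-1}(U)$ by Hartogs' theorem.
\end{rema}

\subsection{Proof of Theorem~\ref{thmA}, part (c)}

We use the uniform Skoda inequality \cite{Tia87}, cf.\ also \cite[Ch.~8]{GZ17}. On a compact K\"ahler manifold $(X_y,\om_y)$, there are $\alpha,C>0$ such that $\int e^{-\alpha(v-\sup v)}\om_y^n\le C$ for every $\om_y$-psh function $v$.

Since $\vp_y$ is bounded and $\mu_y$ has an $L^q$ density, H\"older's inequality gives the same statement, with other constants, for $\theta_y$-psh functions and the measure $\mu_y$. By \eqref{formula} and the connectedness of $\Yo$, the triples $(X_y,\theta_y,\mu_y)$ with $y\in\Yo$ are all isomorphic. So the constants can be taken independent of $y$. The function $v=-\vp_y$ is $\theta_y$-psh and has mean zero. Using $\sup v\ge0$ for the first bound and Jensen's inequality for the second, we get
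\begin{equation}\label{skoda}
\int_{X_y}e^{\alpha\vp}\,d\mu_y\le C\quad(y\in\Yo),\qquad\vp\ge-C\quad\text{on }\Xo .
\end{equation}

Let $U$ be a small polydisk around any point of $Y$. The coherent sheaf $\cF$ has a section $\Omega\not\equiv0$ on $U$, and we define $\sigma$ as above. By (a), the multiplier ideal of $B$ is trivial on $\Xo$. We shrink $U$ and multiply $\Omega$ by a high power of a non-zero holomorphic function vanishing on $U\ssm\Yo$. By the Nullstellensatz, $|\sigma|^{2/m}$ then has finite mass on $p^{-1}(U)$. Fubini's theorem and \eqref{skoda} give
\[\int_{p^{-1}(U)}e^{\alpha\vp}|\sigma|^{2/m}<\infty .\]

In a chart of $p^{-1}(U)$, write $\om=\ddc\phi$ and $\sigma=a\,s^{-1}(dz)^{\otimes m}$. Here $s$ is an equation of $mB$, and $a\not\equiv0$ is holomorphic and vanishes on $X\ssm\Xo$. The function $e^{\alpha(\phi+\vp)}|a|^{2/m}$ is locally integrable on the chart, and it is psh on $\{a\ne0\}$ by (a). For $x$ in a compact subset of the chart and a small fixed $c>0$, the ball of center $x$ and radius $c|a(x)|$ avoids $\{a=0\}$. The mean value inequality bounds our function at $x$ by $C|a(x)|^{-2N}$, where $N=\dim X$. Hence, with $A:=(N+1/m)/\alpha$, the function
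\[\zeta:=\phi+\vp+A\log|a|^2\]
is locally bounded above, and it extends to a psh function on the chart. It follows that $\vp\in L^1_{\rm loc}(X)$. Since $\KE^\circ\le\ddc\zeta$ on $\Xo$, the current $\KE^\circ$ has locally finite mass.

By the Skoda-El Mir theorem and the support theorem \cite[Ch.~III]{Dem}, the part of $\ddc\zeta$ carried by $X\ssm\Xo$ is $\sum c_i[E_i]$. Here the $E_i$ are the divisorial components of $X\ssm\Xo$ and $c_i$ is the generic Lelong number of $\zeta$ along $E_i$. Therefore
\[\KE=\om+\ddc\vp+\sum_i\big(A\ord_{E_i}(a)-c_i\big)[E_i],\]
and in particular $\KE$ is closed. The coefficients are non-negative because $\zeta\ge A\log|a|^2-C$ by \eqref{skoda}.\qed

\section{Existence of flat families which degenerate}\label{sec3}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The first two steps give (1), and the third gives (2).

\medskip
\noindent\textbf{Step 1. A blown-up product.}
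Let $\Gamma$ be an elliptic curve and $S:=\Gamma\times\PP^1$. Let $L$ be the exterior product of a line bundle of degree $3$ on $\Gamma$ with $\cO_{\PP^1}(1)$. It is very ample and $L^2=6$. Two general members of $|2L|$ are irreducible and meet transversally in $24$ points $x_i$. Let $\pi:X\to S$ be the blow-up of these points, with exceptional curves $E_i$. The surface $X$ embeds in $S\times\PP^1$ as the graph of the pencil, so
\[3\pi^*L-\sum E_i=\pi^*L+\Big(2\pi^*L-\sum E_i\Big)\]
is ample. We choose $\om$ in this class.

Let $p:X\to Y=\PP^1$ be induced by the second projection of $S$, and let $B=0$. The sheaf $\cF$ is generated by the $m$-th power of a holomorphic $1$-form on $\Gamma$, whose norm is constant. The map $p$ has $24$ critical points, one on each $E_i$. It is not locally trivial, since the fibers containing the $E_i$ are reducible.

\medskip
\noindent\textbf{Step 2. There is no positive extension in $\{\om\}$.}
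Suppose that a closed positive current $\theta\in\{\om\}$ is flat on almost every fiber. Write
\[\pi_*\theta=\beta_1+\beta_2+\ddc v\in c_1(3L),\]
where $\beta_1$ is a flat form on $\Gamma$ and $\beta_2$ is a smooth form on $\PP^1$. Then $v$ is constant on almost every fiber. So $\pi_*\theta=\beta_1+\mathrm{pr}_2^*\gamma$ for a positive measure $\gamma$ of mass $3$ on $\PP^1$.

Comparing classes gives $\pi^*\pi_*\theta=\theta+\sum[E_i]$. Hence $\pi_*\theta$ has Lelong number at least $1$ at each $x_i$, which means that $\gamma$ has mass at least $1$ at each point $\mathrm{pr}_2(x_i)$. A curve $\Gamma\times\{t\}$ contains at most $6$ of the $24$ points, so $\gamma$ has at least four such atoms. This contradicts $\gamma(\PP^1)=3$.

\medskip
\noindent\textbf{Step 3. Two colliding points.}
Let $X=\PP^1\times\CC$, with coordinates $(z,t)$ and $p(z,t)=t$. Take $\Yo=\CC^*$ and
\[B=\tfrac23\{z^2=t\}+\tfrac23\{z=\infty\}.\]
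The form $\Omega=(z^2-t)^{-2}dz^{\otimes3}$ trivializes $3(K_{X/Y}+B)$. Rescaling $z$ by $\sqrt t$ gives $\|\Omega\|_t^{2/3}=c\,|t|^{-1/3}$, so $h$ is flat on $\Yo$. The support of $B_t$ has three points for $t\neq0$ and two points for $t=0$. So the family is not locally trivial at $0$.
\end{proof}

\end{document}
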